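\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Supnorm and largest Fourier term in half-integral weight]{The Supnorm of a Hecke Eigenform of half-integral Weight and its largest Fourier Term}
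\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Hecke eigenform of weight $k$ in the Kohnen plus space of level $4$, we determine the supnorm in terms of central $L$-values up to an error $O(k^{2/5+\epsilon})$, and we prove the bound $k^{2/5+\epsilon}$ away from the cusps. For all but $O(\log\log K)$ forms of weight up to $K$, the exponent $\frac25$ improves to $\frac13$. The main new ingredient is a count of the integer matrices which almost fix a point and whose determinant is a fourth power.
\end{abstract}
\maketitle

\section{Introduction}

In half-integral weight the size of a Hecke eigenform is tied to the subconvexity problem, because the squares of its Fourier coefficients are central values of twisted $L$-functions. Supnorms of Hecke eigenforms were first bounded by amplification in the work of Iwaniec--Sarnak \cite{IS95} on the eigenvalue aspect. For the level and hybrid aspects see Harcos--Templier \cite{HT13}, Templier \cite{Tem15} and, in half-integral weight, Kiral \cite{Kir14}. For large integral weight $k$ the bound $k^{\frac14+\epsilon}$ is due to Xia \cite{Xia07} on the modular surface and to Khayutin--Steiner \cite{KS20} on compact quotients.

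Let $f=\sum_m\widehat f(m)e(mz)$ be an $L^2$-normalised Hecke eigenform of weight $k\in\frac12+\BZ$ in the Kohnen plus space of level $4$. We call such an $f$, taken up to scalars, simply an \emph{eigenform}. Let $F$ be its Shimura lift and put $\|f\|_\infty=\sup_{z\in\BH}y^{\frac k2}|f(z)|$. Steiner \cite{Ste17} proved
\begin{equation}\label{eq:steiner}
k^{\frac14-\epsilon}\sup_D\left(\frac{L(F,\chi_D,\frac12)}{|D|}\right)^{\frac12}\ll_\epsilon\|f\|_\infty\ll_\epsilon k^{\frac37+\epsilon},
\end{equation}
where $D$, here and below, runs over the fundamental discriminants with $(-1)^{k-\frac12}D>0$. He also showed that the Lindel\"of hypothesis gives $\|f\|_\infty\ll_\epsilon k^{\frac14+\epsilon}$.

We prove that the lower bound in \eqref{eq:steiner} gives the true size of $\|f\|_\infty$ whenever $\|f\|_\infty$ exceeds $k^{\frac25+\epsilon}$, and in that case we obtain an asymptotic formula. Its main term is the height of the largest single term of the Fourier expansion:
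$$
P(f)=\sup_{m\ge1}P_m(f),\qquad P_m(f)=\max_{y>0}|\widehat f(m)|\,y^{\frac k2}e^{-2\pi my}=|\widehat f(m)|\left(\frac{k}{4\pi em}\right)^{\frac k2}.
$$

\begin{thm}\label{thm:1}
Every eigenform $f$ of weight $k$ satisfies
$$
\sqrt2\,P(f)\le\|f\|_\infty\le\sqrt2\,P(f)+O_\epsilon\big(k^{\frac25+\epsilon}\big).
$$
Here
\begin{equation}\label{eq:peak}
P(f)^2\asymp\frac{k^{\frac12}}{L(\sym^2F,1)}\,\sup_D\frac{L(F,\chi_D,\frac12)}{|D|}.
\end{equation}
\end{thm}

This rests on the following pointwise bound, in which $W_4$ and $V_4$ give the expansions at the cusps $0$ and $\frac12$.

\begin{thm}\label{thm:2}
For every eigenform $f$ of weight $k$, every $\xi\in\{I,W_4,V_4\}$ and $y\ge\frac{\sqrt3}8$ we have
$$
y^{\frac k2}|(f|_k\xi)(z)|\ll_\epsilon k^{\frac25+\epsilon}\big(1+yk^{-\frac12}\big)^{\frac12}.
$$
\end{thm}

There are $\asymp K^2$ eigenforms of weight at most $K$. For nearly all of them we can do better.

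\begin{thm}\label{thm:3}
Let $\epsilon>0$. There is a set of eigenforms, with only $O_\epsilon(\log\log K)$ members of weight at most $K$ for each $K\ge10$, outside of which Theorems \ref{thm:1} and \ref{thm:2} hold with $k^{\frac13+\epsilon}$ in place of $k^{\frac25+\epsilon}$.
\end{thm}

No subconvexity bound enters these theorems. Combining them with the cubic moment of Young \cite{You17} and Petrow--Young \cite{PY20,PY23} gives the following.

\begin{cor}\label{cor:1}\leavevmode
\begin{enumerate}
\item[(a)] In the setting of Theorem \ref{thm:2} we have $y^{\frac k2}|(f|_k\xi)(z)|\ll_\epsilon k^\epsilon\big(k^{\frac25}+k^{\frac1{12}}y^{\frac13}\big)$. In particular the bound $k^{\frac25+\epsilon}$ holds up to the height $k^{\frac{19}{20}}$ in each cusp.
\item[(b)] Summing over all eigenforms of weight $k$, we have
$$
\sum_f\|f\|_\infty^{12}\ll_\epsilon k^{5+\epsilon}.
$$
For $\frac13<\sigma\le\frac5{12}$, only $O_{\sigma,\epsilon}(k^{\frac52-6\sigma+\epsilon})$ of them satisfy $\|f\|_\infty\ge k^\sigma$.
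\item[(c)] A bound $\|f\|_\infty\ll k^{\frac5{12}-\eta}$ holds for some $\eta>0$ and all $f$ if and only if a sub-Weyl bound $L(F,\chi_D,\frac12)\ll k^{\frac13-\eta'}|D|^A$ holds for some $\eta',A>0$ and all $F$ and $D$.
\end{enumerate}
\end{cor}

We do not reach the conjectured bound $k^{\frac14+\epsilon}$. By \eqref{eq:steiner} it would imply the Lindel\"of hypothesis for $L(F,\frac12)$ in the weight aspect. The exponent which we obtain uniformly in $f$ and $z$ is $\frac5{12}$, from a single term of (b). By (c), lowering it is exactly the problem of breaking the Weyl bound at the central point, and we have not solved that problem.

Let us explain where the exponents come from. The operator $T(p^2)$ moves a point to about $p^2$ others, and the surface has room for about $k$ disjoint discs of the relevant radius $k^{-\frac12}$. An amplifier over the primes $p\asymp\Lambda$ therefore permits $\Lambda^3=k$, which leads to the exponent $\frac13$. This needs the eigenvalues of $T(p^2)$ not to be too small, and we verify that outside the exceptional set. In general one must also use $T(p^4)$. Then the natural limit is $\Lambda^5=k$, which corresponds to $\frac25$, and the matrices to be counted have a fourth power as determinant. In \cite{Ste17} they are counted among all matrices of square determinant, which allows only $\Lambda^7=k$.

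Proposition \ref{prop:fourth} reaches the limit. We express the count as the inner product of a theta function with a Poincar\'e series and bound both $L^2$-norms. For the theta function we adapt the arguments of Khayutin--Steiner \cite{KS20} and Khayutin--Nelson--Steiner \cite{KNS22}. For the Poincar\'e series we use Poisson summation and Deligne's bound for hyper-Kloosterman sums. A further difference from \cite{Ste17} is that we treat the upper triangular matrices through the Fourier expansion instead of counting them. This keeps the amplified bound at full strength up to the height $k^{\frac12}$, above which a single Fourier term dominates.

\section{Notation and Preliminaries}

Our normalisations are those of \cite{Ste17}. We write $z=x+iy$, $e(z)=e^{2\pi iz}$, $e_c(z)=e(z/c)$ and $j(\gamma,z)=cz+d$ for $\gamma=\smat abcd$. Implied constants may depend on the small number $\epsilon>0$, whose value may change from one estimate to the next. We may always assume that $k$ is large.

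Let $S_k$ be the space of cusp forms on $\Gamma_0(4)$ with automorphy factor $j_\vartheta(\gamma,z)^{2k}$, where $j_\vartheta(\gamma,z)=\vartheta(\gamma z)/\vartheta(z)$ and $\vartheta(z)=\sum_{n\in\BZ}e(n^2z)$. It carries the inner product
$$
\langle f,g\rangle=\frac16\int_{\Gamma_0(4)\backslash\BH}f(z)\overline{g(z)}\,y^k\,\frac{dx\,dy}{y^2}.
$$
The plus space consists of the $f\in S_k$ with $\widehat f(m)=0$ unless $(-1)^{k-\frac12}m\equiv0,1\pmod 4$. By Kohnen \cite{Koh80}, eigenforms $f$ correspond bijectively to Hecke eigenforms $F=\sum_n\lambda_F(n)n^{k-1}e(nz)$ of weight $2k-1$ on $\SL_2(\BZ)$ with $\lambda_F(1)=1$. Deligne's bound gives $|\lambda_F(p)|\le2$ and $\lambda_F(n)\ll n^\epsilon$.

The expansions at the other two cusps are those of
$$
(f|_kW_4)(z)=(-2iz)^{-k}f\Big(\frac{-1}{4z}\Big),\qquad (f|_kV_4)(z)=(-i(2z+1))^{-k}f\Big(\frac z{2z+1}\Big).
$$

\begin{lem}\label{lem:cusps}
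For $f$ in the plus space and $\xi\in\{W_4,V_4\}$ we have
$$
y^{\frac k2}(f|_k\xi)(z)=\sqrt2\,\Big(\frac y4\Big)^{\frac k2}\sum_{m\ge1}\varepsilon_\xi(m)\widehat f(m)\,e\Big(\frac{mz}4\Big),
$$
where $\varepsilon_\xi$ has period $8$, $|\varepsilon_{W_4}(m)|=1_{4\mid m}$ and $|\varepsilon_{V_4}(m)|=1_{2\nmid m}$.
\end{lem}
\begin{proof}
This restates \cite[Lemma 1]{Ste17}, which is derived from \cite[Proposition 2]{Koh80}.
\end{proof}

\begin{prop}\label{prop:KZ}
For an eigenform $f$ we have
$$
P_{|D|}(f)^2\asymp\frac{k^{\frac12}L(F,\chi_D,\frac12)}{|D|\,L(\sym^2F,1)},\qquad P_{n^2|D|}(f)\ll n^{-1+\epsilon}P_{|D|}(f).
$$
\end{prop}
\begin{proof}
The formula of Kohnen--Zagier \cite{KZ81}, together with Rankin's formula for $\langle F,F\rangle$, reads
$$
|\widehat f(|D|)|^2=\frac\pi2\cdot\frac{(4\pi)^k|D|^{k-1}}{\Gamma(k)}\cdot\frac{L(F,\chi_D,\frac12)}{L(\sym^2F,1)};
$$
see \cite[Propositions 2 and 3]{Ste17}. Stirling's formula gives the first claim. The second follows from the relation $\widehat f(n^2|D|)=\widehat f(|D|)\,n^{k-1}\sum_{d\mid n}\mu(d)\chi_D(d)d^{-\frac12}\lambda_F(n/d)$ of \cite{KZ81}.
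\end{proof}

This proves \eqref{eq:peak}. We have $k^{-\epsilon}\ll L(\sym^2F,1)\ll k^\epsilon$, see \cite{HL94}. Hence the convexity bound $L(F,\chi_D,\frac12)\ll(k|D|)^{\frac12+\epsilon}$ gives $P(f)\ll k$. The next result is used only for Corollary \ref{cor:1}.

\begin{prop}\label{prop:cubic}
Summing over the normalised Hecke eigenforms $F$ of weight $2k-1$ on $\SL_2(\BZ)$, we have $\sum_FL(F,\chi_D,\frac12)^3\ll(k|D|)^{1+\epsilon}$.
\end{prop}
\begin{proof}
For odd $D$ see \cite[Theorem 1.1]{You17}. For even $D$ see \cite[Theorem 1.5]{PY20}, which is extended to all moduli in \cite{PY23}.
\end{proof}

It is convenient to let the Hecke operators act on all holomorphic functions of the form $h(z)=\sum_{m\ge1}\phi(m)m^{\frac{k-1}2}e(mz)$, or equivalently on the sequences $\phi$. For an odd prime $p$ put
$$
U_p\phi(m)=\phi(p^2m),\qquad X_p\phi(m)=p^{-\frac12}\Big(\frac{(-1)^{k-\frac12}m}{p}\Big)\phi(m),\qquad V_p\phi(m)=\phi(m/p^2),
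$$
with $\phi=0$ at non-integers, and
$$
\CT_p=U_p+X_p+V_p,\qquad\CT_{p^2}=\CT_p^2-1-p^{-1}.
$$
These two operators are self-adjoint on $\ell^2(\BN)$. On $S_k$ we have $\CT_p=p^{1-k}T(p^2)$ by \cite[Theorem 1.7]{Shi73}, so they are self-adjoint there too. Their eigenvalues on $f$ are $t(p)=\lambda_F(p)$ and $t(p^2)=\lambda_F(p)^2-1-p^{-1}$, and these satisfy
\begin{equation}\label{eq:onelarge}
|t(p)|+|t(p^2)|\ge1.
\end{equation}
Write $[h](z)=y^{\frac k2}|h(z)|$. Let $H_n$ be the normalised weight zero Hecke operator of index $n^2$, acting on functions of period $1$:
\begin{equation}\label{eq:hecke}
H_ng(z)=\frac1n\sum_{\substack{ad=n^2\\ a,d>0}}\ \sum_{b\bmod d}g\Big(\frac{az+b}d\Big),\qquad H_nH_{n'}=\sum_{d\mid(n,n')^2}H_{nn'/d}.
\end{equation}

\begin{lem}\label{lem:hecke}
Let $\kappa\in\{1,2\}$.
\begin{enumerate}
\item[(a)] We have $[\CT_{p^\kappa}h]\le H_{p^\kappa}[h]$.
\item[(b)] If $\Lambda\ge2$ and $|x_p|\le1$, then $\big\|\sum_{\Lambda<p\le2\Lambda}x_p\CT_{p^\kappa}\phi\big\|_{\ell^2}^2\ll\Lambda\sum_mm^\epsilon|\phi(m)|^2$.
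\end{enumerate}
\end{lem}
\begin{proof}
Since $U_pV_p=1$ and $U_pX_p=X_pV_p=0$, we have
$$
\CT_{p^2}=U_p^2+X_pU_p+Y_p+V_pX_p+V_p^2,
$$
where $Y_p$ multiplies $\phi(m)$ by $1_{p^2\mid m}-p^{-1}1_{p\mid m}=p^{-2}\sum_{b\bmod p^2,\,p\nmid b}e_{p^2}(mb)$. Write the Legendre symbol in $X_p$ as a Gauss sum. Then the $2\kappa+1$ summands of $\CT_{p^\kappa}$, in the order written, send $h$ to
$$
p^{-\kappa}\sum_{b\bmod d}\varepsilon(b)\Big(\frac ad\Big)^{\frac k2}h\Big(\frac{az+b}d\Big)
$$
with $a=1,p,\dots,p^{2\kappa}$, $ad=p^{2\kappa}$ and $|\varepsilon(b)|\le1$. This gives (a).

For (b) we treat each type of summand $E_p$ separately. All of them have norm at most $1$. Let $\omega(m)$ be the number of prime divisors of $m$. If $E_p$ is $U_p$, $U_p^2$, $X_pU_p$ or $Y_p$, then $E_p\phi$ depends only on the values of $\phi$ at multiples of $p$. Hence
$$
\Big\|\sum_px_pE_p\phi\Big\|^2\le\Lambda\sum_p\|E_p\phi\|^2\le\Lambda\sum_m\omega(m)|\phi(m)|^2.
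$$
If $E_p$ is $V_p$, $V_pX_p$ or $V_p^2$, then $E_p\phi$ is supported on multiples of $p$. Hence
$$
\Big\|\sum_px_pE_p\phi\Big\|^2\le\sum_m\omega(m)\sum_p|E_p\phi(m)|^2\le\Lambda\sum_m(1+\omega(m))|\phi(m)|^2.
$$
Finally $\|\sum_px_pX_p\|\le\sum_pp^{-\frac12}\le\Lambda^{\frac12}$.
\end{proof}

We also need a complete exponential sum. With $S(\cdot,\cdot;c)$ the Kloosterman sum and $(\nu,c)=1$, put
$$
\CK_\nu(m,m';c)=\sum_{r,s\bmod c}S(\nu r^4,\nu s^4;c)\,e_c(-2\nu r^2s^2+mr+m's).
$$

\begin{lem}\label{lem:charsum}
Let $\rad c$ be the product of the primes dividing $c$, and $c_1$ the product of those dividing it exactly once. Then
$$
\CK_\nu(m,m';c)\ll c^{\frac52+\epsilon}\min\Big\{\frac1{c_1},\frac{(m,m',c)}{\rad c}\Big\}.
$$
\end{lem}
\begin{proof}
By the Chinese remainder theorem the sum factors into sums $\CK$ of the same shape to prime power moduli $p^n$, with $\nu,m,m'$ multiplied by units. Weil's bound $|S(a,b;p^n)|\le(n+1)(a,b,p^n)^{\frac12}p^{\frac n2}$ gives $|\CK|\le(n+1)^2p^{\frac{5n}2}$. So it suffices to save a factor $\gg p$ over this for odd $p$ in the following two cases.

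\emph{Case $n\ge2$ and $p\nmid(m,m')$.} Open the Kloosterman sum. The phase becomes
$$
\nu(xr^4+\bar xs^4-2r^2s^2)+mr+m's.
$$
Shifting $x,r,s$ by multiples of $p^{n-1}$, we see that a class of $(x,r,s)$ modulo $p$ contributes only if the gradient of the phase vanishes modulo $p$. The derivative in $x$ forces $xr^2\equiv\pm s^2$. With the plus sign the other two derivatives give $m\equiv m'\equiv0$, which is excluded. Hence $xr^2\equiv-s^2\not\equiv0$, and then $m\equiv8\nu rs^2$ and $m'\equiv8\nu r^2s$. This leaves at most three pairs of units $(r,s)$ modulo $p$. Weil's bound now gives $|\CK|\le3(n+1)p^{\frac{5n}2-2}$.

\emph{Case $n=1$.} The terms with $p\mid rs$ contribute $O(p)$. Let $\rho$ be the quadratic character. For $p\nmid rs$, grouping the $x$ by the value $x+\bar x-2=-4w$ gives
$$
S(\nu r^4,\nu s^4;p)\,e_p(-2\nu r^2s^2)=\sum_{x\ne0}e_p\big(\nu r^2s^2(x+\bar x-2)\big)=\rho(-1)\sum_w\rho(w(1-w))\,e_p(-4\nu wr^2s^2).
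$$
Let $G(\chi,m)=\sum_{r\neq0}\chi(r)e_p(mr)$ and $G(\chi)=G(\chi,1)$, and let $J$ denote the Jacobi sum. Expanding the last exponential in multiplicative characters, we obtain
$$
\CK=\frac{\rho(-1)}{p-1}\sum_{\chi\bmod p}\chi(-4\nu)G(\bar\chi)J(\rho\chi,\rho)G(\chi^2,m)G(\chi^2,m')+O(p).
$$
If $\chi^2=1$, then $|G(\bar\chi)J(\rho\chi,\rho)|\le p^{\frac12}$, so these two characters contribute $O(p^{\frac32})$. The other terms vanish if $p\mid mm'$. If $p\nmid mm'$, we use
$$
J(\rho\chi,\rho)=\frac{G(\rho\chi)G(\rho)}{G(\chi)},\qquad G(\chi^2)=\chi(4)\frac{G(\chi)G(\rho\chi)}{G(\rho)},\qquad G(\chi)G(\bar\chi)=\chi(-1)p.
$$
The summand then equals $p\,G(\rho)^{-1}\bar\chi(x_0)G(\rho\chi)^3$, where $x_0=(mm')^2\,\overline{64\nu}$. Extending this expression to all $\chi$ changes $\CK$ by $O(p)$. Therefore
$$
|\CK|\le p^{\frac12}\Big|\sum_{x_1x_2x_3\equiv x_0}e_p(x_1+x_2+x_3)\Big|+O(p^{\frac32}).
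$$
By Deligne \cite{Del77} the hyper-Kloosterman sum is at most $3p$ in absolute value, so $\CK\ll p^{\frac32}$.
\end{proof}

\section{Proof of Theorems}

The images of $\{y\ge\frac{\sqrt3}8\}$ under $I$, $W_4$ and $V_4$ cover $\Gamma_0(4)\backslash\BH$. Hence, as in \cite{Ste17},
\begin{equation}\label{eq:reduce}
\|f\|_\infty=\max_{\xi\in\{I,W_4,V_4\}}\ \sup_{y\ge\sqrt3/8}y^{\frac k2}|(f|_k\xi)(z)|.
\end{equation}
Expanding $\varepsilon_\xi$ of Lemma \ref{lem:cusps} in additive characters gives $[f|_k\xi](z)\ll\max_{x'}[f](x'+\frac{iy}4)$ for $\xi\neq I$. So it is enough to prove the pointwise bounds for $\xi=I$ and $y\ge\frac1{20}$. We assume $y\ge\frac1{20}$ from now on, and all estimates are uniform in such $z$.

We first treat large $y$. We then prove Theorem \ref{thm:2} from two counting results, which are established in \S\ref{sec:count} and \S\ref{sec:fourth}. The last two parts deal with the exceptional forms and with the lower bound.

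\subsection{Bounding the Fourier expansion}

\begin{prop}\label{prop:fourier}
Let $y\ge k^{\frac12+\epsilon}$ and $N=\frac k{4\pi y}$. Then
$$
\sum_{m\ge1}|\widehat f(m)|\,y^{\frac k2}e^{-2\pi my}\le\sum_{\substack{m\ge1\\|m-N|<1/2}}P_m(f)+O(1),
$$
and the sum on the right has at most one term.
\end{prop}
\begin{proof}
With $\tau=m/N$, the $m$-th term on the left is $P_m(f)\exp(-\frac k2(\tau-1-\log\tau))$. We have $\tau-1-\log\tau\ge\frac14\min\{|\tau-1|,|\tau-1|^2\}$ and $N\le k^{\frac12-\epsilon}$. So for $|m-N|\ge\frac12$ the term is at most $P(f)\exp(-k^{2\epsilon}|m-N|/16)$. Since $P(f)\ll k$, these terms add up to $O(1)$.
\end{proof}

\subsection{Amplification}

Put $u(z,w)=|z-w|^2/(4\im z\im w)$ and
$$
M(z,l,\delta)=\#\left\{\gamma=\smat abcd\in M_2(\BZ):\ \det\gamma=l,\ c\ne0,\ u(\gamma z,z)\le\delta\right\}.
$$
The two counting results are as follows. The first is a variant of \cite[Lemma 4.1]{Tem15}.

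\begin{lem}\label{lem:squares}
For all $l\ge1$ and $\delta>0$ we have $M(z,l,\delta)\ll(l(1+\delta))^{\frac32}$. For $N\ge1$ and $\delta\le1$ we have
$$
\sum_{n\le N}M(z,n^2,\delta)\ll N^{1+\epsilon}(1+N^2\delta).
$$
\end{lem}

\begin{prop}\label{prop:fourth}
For $R\ge1$ and $R^{-\frac52}\le\delta\le R^{-1}$ we have
$$
\sum_{R\le r\le4R}M(z,r^4,\delta)\ll R^{5+\epsilon}\delta\,\big(1+y\delta^{\frac12}\big).
$$
\end{prop}

Let $2\le\Lambda\le k$ and $\kappa\in\{1,2\}$, and let $p,q$ run over the primes in $(\Lambda,2\Lambda]$. Our amplifier is $\CA=\sum_px_p\CT_{p^\kappa}$, where $x_p$ is the sign of $t(p^\kappa)$. Extend $f$ to an orthonormal basis $\{f_j\}$ of $S_k$ consisting of eigenvectors of $\CA$. Following \cite[\S3.2]{Ste17}, we start from the Bergman kernel \cite[Theorem 4]{Ste14}:
$$
\sum_j\overline{f_j(w)}f_j(z)=\frac{3(k-1)}{4\pi}\sum_{\gamma\in\Gamma_0(4)}j_\vartheta(\gamma,z)^{-2k}\Big(\frac{\gamma z-\bar w}{2i}\Big)^{-k}=h_w(z)+h^*_w(z).
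$$
Here $h_w$ collects the terms with $c=0$ and $h_w^*$ those with $c\ne0$. Apply $\CA^2$ in the variable $z$ and then put $w=z$. By positivity,
$$
\Big(\sum_p|t(p^\kappa)|\Big)^2y^k|f(z)|^2\le y^k|(\CA^2h_z)(z)|+y^k|(\CA^2h_z^*)(z)|.
$$

The Lipschitz summation formula gives $h_w(z)=c_k\sum_{m\ge1}m^{k-1}e(m(z-\bar w))$, where $c_k=6(4\pi)^{k-1}/\Gamma(k-1)$. Put $\phi(m)=(c_ky^km^{k-1})^{\frac12}e(-m\bar z)$. Then $y^k(\CA^2h_z)(z)=\langle\CA^2\phi,\phi\rangle_{\ell^2}=\|\CA\phi\|^2_{\ell^2}$. By Lemma \ref{lem:hecke}(b) this is
$$
\ll\frac{\Lambda y}{\Gamma(k-1)}\sum_{m\ge1}(4\pi my)^{k-1+\epsilon}e^{-4\pi my}\ll\Lambda k^{1+\epsilon}\big(1+yk^{-\frac12}\big),
$$
where we bounded the unimodal sum by its integral plus its maximum.

For the other part we have
$$
(\im w)^{\frac k2}[h_w^*](z)\ll k\sum_{\gamma\in\SL_2(\BZ),\ c\ne0}(1+u(\gamma z,w))^{-\frac k2}.
$$
Applying $H_n$ to the right hand side and putting $w=z$ gives $\frac kn\sum(1+u(\gamma z,z))^{-\frac k2}$, summed over the integer matrices with determinant $n^2$ and $c\ne0$. Let $\delta=k^{-1+\epsilon}$. By the first bound of Lemma \ref{lem:squares}, the terms with $u>\delta$ add up to $O(n^3(1+\delta)^{2-\frac k2})$, which is negligible for $n\le16k^4$. Put $\Sigma(n)=M(z,n^2,\delta)/n$. Lemma \ref{lem:hecke}(a) and \eqref{eq:hecke} now give
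\begin{equation}\label{eq:amp}
\Big(\sum_p|t(p^\kappa)|\Big)^2y^k|f(z)|^2\ll\Lambda k^{1+\epsilon}\big(1+yk^{-\frac12}\big)+k\sum_{p,q}\ \sum_{d\mid(p,q)^{2\kappa}}\Sigma\Big(\frac{(pq)^\kappa}d\Big).
\end{equation}
The argument $1$ occurs at most $\Lambda$ times on the right, and every other argument at most twice. By Lemma \ref{lem:squares} we have $\sum_{n\le N}\Sigma(n)\ll N^\epsilon(1+N^2\delta)$.

For $\kappa=1$ all arguments are at most $4\Lambda^2$, so
\begin{equation}\label{eq:amp1}
\Big(\sum_p|\lambda_F(p)|\Big)^2y^k|f(z)|^2\ll k^\epsilon\big(k\Lambda+\Lambda^4\big)\big(1+yk^{-\frac12}\big).
\end{equation}
For $\kappa=2$ we take $\Lambda=k^{\frac15}$. Each argument is either at most $8\Lambda^3$ or of the form $r^2$ with $\Lambda^2\le r\le4\Lambda^2$. Proposition \ref{prop:fourth} with $R=\Lambda^2$ applies to the latter, and we get
\begin{equation}\label{eq:amp2}
\Big(\sum_p|t(p^2)|\Big)^2y^k|f(z)|^2\ll k^\epsilon\big(k\Lambda+\Lambda^6\big)\big(1+yk^{-\frac12}\big).
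\end{equation}
Take $\Lambda=k^{\frac15}$ in \eqref{eq:amp1} as well. By \eqref{eq:onelarge}, one of the two sums over $p$ is $\gg\Lambda/\log\Lambda$. Hence $y^k|f(z)|^2\ll k^{\frac45+\epsilon}(1+yk^{-\frac12})$, which is Theorem \ref{thm:2}.

\subsection{Counting matrices}\label{sec:count}

To $z$ and $\gamma=\smat abcd\in M_2(\BZ)$ we attach $b^*=(b+(a-d)x-cx^2)/y$ and
$$
\alpha=\tfrac12(a+d)+\tfrac i2(b^*-cy),\qquad\beta=\tfrac12(a-d-2cx)+\tfrac i2(b^*+cy).
$$
A direct calculation shows that
$$
\det\gamma=|\alpha|^2-|\beta|^2,\qquad cy=\im\beta-\im\alpha,\qquad u(\gamma z,z)=\frac{|\beta|^2}{\det\gamma}\quad(\det\gamma>0).
$$
The quantities $\beta$, $\im\alpha$ and
$$
\Delta=(a-d)^2+4bc=(a+d)^2-4\det\gamma=4|\beta|^2-4(\im\alpha)^2
$$
depend only on the \emph{triple} $(c,a-d,b)$. Choosing its entries in this order, we see that the number of triples with $c\ne0$, $|\im\alpha|\le A$ and $|\beta|\le B$ is
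\begin{equation}\label{eq:triples}
\ll\frac{A+B}y\,(1+B)(1+yB)\ll(A+B)(1+B)^2.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:squares}]
The triple and the determinant determine $|a+d|$, so the first bound follows from \eqref{eq:triples}. In the second we have $|\alpha|\le2N$ and $|\beta|\le N\delta^{\frac12}$, which leaves $O(N(1+N^2\delta))$ triples. If $\Delta\ne0$, the equation $(a+d-2n)(a+d+2n)=\Delta$ has $O(N^\epsilon)$ solutions $(a+d,n)$. If $\Delta=0$, then $|c|y\le2|\beta|$, and $b$ is determined by $c$ and $a-d$. So there are only $O(1+N^2\delta)$ such triples, each with $O(N)$ choices of $a+d=\pm2n$.
\end{proof}

Two more counts are needed. In the first we split according to the trace, as in \cite{KS20,KNS22}.

\begin{lem}\label{lem:pairs}
Let $A\ge B\ge1$. There are $O(A^{2+\epsilon}B^4)$ pairs $\gamma,\gamma'\in M_2(\BZ)$ with $cc'\ne0$, $\det\gamma=\det\gamma'$, $|\alpha|,|\alpha'|\le A$ and $|\beta|,|\beta'|\le B$.
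\end{lem}
\begin{proof}
Each triple can be chosen in $O(AB^2)$ ways, and $(a+d)^2-(a'+d')^2=\Delta-\Delta'$. If $\Delta\ne\Delta'$, the two traces have $O(A^\epsilon)$ choices. If $\Delta=\Delta'$, they have $O(A)$ choices. In that case $|\im\alpha|$ and $|\im\alpha'|$ differ by at most $B$, so $|c'|=|c|+O(B)$. Given the first triple there are thus $O(B^2)$ choices of $c'$ and $a'-d'$, and $\Delta'$ determines $b'$.
\end{proof}

\begin{lem}\label{lem:horo}
For $n\in\BN$ and $0<\delta\le1$ we have
$$
\int_0^1M(x+iy,n^2,\delta)\,dx\ll n^\epsilon\big(n^2\delta+n\delta^{\frac12}+yn\delta^{\frac34}\big).
$$
\end{lem}
\begin{proof}
Conjugation by $\smat1101$ fixes $c$ and $t=a+d$, and shifts $a$ by $c$. So the integral unfolds to
$$
\sum_{c\ne0}\ \sum_{t\in\BZ}\ \sum_{\substack{a\bmod c\\a(t-a)\equiv n^2}}\operatorname{meas}\big\{x\in\BR:|\beta|\le n\delta^{\frac12}\big\}.
$$
By symmetry we may take $c>0$. Looking at $\re\beta$, the measure is at most $2n\delta^{\frac12}/c$. Looking at $|\alpha|$, it vanishes unless $|(t^2/4+c^2y^2)^{\frac12}-n|\le2n\delta^{\frac12}$. Hence $c\le3n/y$, and $|t|$ lies in an interval of length
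$$
L_c\ll n\delta^{\frac12}\big(|1-cy/n|+\delta^{\frac12}\big)^{-\frac12}.
$$
The quadratic congruence for $a$ has $O(c^\epsilon q)$ solutions, where $q^2$ is the largest square dividing $(c,t^2-4n^2)$. If $q^2\mid(t-2n)(t+2n)$, then $t$ lies in one of at most $2^{\omega(q)}$ classes modulo $q$. Therefore the integral is
$$
\ll n^{1+\epsilon}\delta^{\frac12}\sum_{c\le3n/y}\frac1c\sum_{q^2\mid c}(L_c+q).
$$
The terms $q$ contribute $O(n^\epsilon)$ to the double sum. Splitting at $c=n/(2y)$, and bounding the upper range by its integral plus its maximum, we get $\sum_cL_c/c\ll n\delta^{\frac12}\log(2n)+y\delta^{\frac14}$. The lemma follows.
\end{proof}

\subsection{Fourth powers}\label{sec:fourth}

We now prove Proposition \ref{prop:fourth}. We may assume that $R$ is large in terms of $\epsilon$. We compare the count at $z$ with the count at a point $z'=x'+iy$ of the same height, and then average over $x'$ by Lemma \ref{lem:horo}. The device of subtracting the theta functions of two points is taken from \cite{KNS22}.

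Let $G=\PSL_2(\BR)$ and $\Gamma=\PSL_2(\BZ)$, and let $\Gamma_\infty$ be the stabiliser of $\infty$ in $\Gamma$. Put
$$
\mathbf n(t)=\smat1t01,\qquad\mathbf a(v)=\smat{v^{1/2}}00{v^{-1/2}},\qquad\bar{\mathbf n}(s)=\smat10s1,\qquad\mathbf k(\varphi)=\smat{\cos\varphi}{-\sin\varphi}{\sin\varphi}{\cos\varphi}.
$$
The Haar measure is $v^{-2}dt\,dv\,d\varphi$ in the coordinates $\mathbf n(t)\mathbf a(v)\mathbf k(\varphi)$ with $0\le\varphi<\pi$. It is $v^{-2}dt\,dv\,ds$ in the coordinates $\mathbf n(t)\mathbf a(v)\bar{\mathbf n}(s)$. Norms and inner products in this part are those of $L^2(\Gamma\backslash G)$.

For $w_1,w_2\in\BH$ consider Siegel's theta function
$$
\theta_z(w_1,w_2)=\sum_{\gamma\in M_2(\BZ)}e\big(w_1|\alpha|^2-\bar w_2|\beta|^2\big).
$$
The lattice $(M_2(\BZ),\det)$ is even and unimodular of signature $(2,2)$. So Poisson summation gives $\theta_z(\sigma w_1,\sigma w_2)=j(\sigma,w_1)\overline{j(\sigma,w_2)}\,\theta_z(w_1,w_2)$ for $\sigma\in\SL_2(\BZ)$. Hence
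$$
\Theta(g)=\frac{\theta_z(w_1,w_2)-\theta_{z'}(w_1,w_2)}{j(g,i\delta)\,\overline{j(g,i)}},\qquad w_1=g\cdot i\delta,\quad w_2=g\cdot i,
$$
is a function on $\Gamma\backslash G$. We have $\Theta(\mathbf n(t)g)=\sum_{l\in\BZ}\Theta_l(g)e(lt)$, where $\Theta_l$ is the contribution of the matrices of determinant $l$.

We first look at the matrices with $c=0$. Put $\zeta=w_1-\bar w_2$. For fixed $a$ and $d$ they contribute to $\theta_z$ the amount
$$
e\Big(\frac{w_1(a+d)^2-\bar w_2(a-d)^2}4\Big)\sum_{b\in\BZ}e\Big(\frac{\zeta(b+(a-d)x)^2}{4y^2}\Big).
$$
By Poisson summation the sum over $b$ equals $y\sqrt2\,(-i\zeta)^{-\frac12}\sum_{n\in\BZ}e(n(a-d)x-n^2y^2/\zeta)$. The term $n=0$ cancels in $\theta_z-\theta_{z'}$, and all terms cancel if $a=d$. For $a\ne d$ we use $\sum_{n\ne0}e^{-\pi\lambda n^2}\le\lambda^{-\frac12}$, and find that the contribution to $\theta_z-\theta_{z'}$ has absolute value at most
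\begin{equation}\label{eq:upper}
2\Big(\frac{|\zeta|}{\im\zeta}\Big)^{\frac12}\exp\Big(-\frac\pi2\big((a+d)^2\im w_1+(a-d)^2\im w_2\big)\Big).
\end{equation}

\begin{lem}\label{lem:theta}
We have $\|\Theta\|^2\ll\delta^{-1-\epsilon}$.
\end{lem}
\begin{proof}
For $g=\mathbf n(t)\mathbf a(v)\mathbf k(\varphi)$ put $\eta=\delta/(\cos^2\varphi+\delta^2\sin^2\varphi)$, so that $\eta\ge\delta$. Then
$$
\im w_1=\eta v,\qquad\im w_2=v,\qquad|j(g,i\delta)j(g,i)|^{-2}=\frac{\eta v^2}\delta,\qquad\frac{|\zeta|}{\im\zeta}=\frac{1+\delta}{1+\eta}\Big(\frac\eta\delta\Big)^{\frac12}.
$$
The region $|t|\le\frac12$, $v\ge\frac12$ covers $\Gamma\backslash G$. Parseval's identity in $t$ gives
$$
\|\Theta\|^2\ll\frac1\delta\int_0^\pi\eta\,(I_z+I_{z'}+I_0)\,d\varphi,\qquad I_z=\int_{1/2}^\infty\sum_l\Big(\sum_{\substack{\det\gamma=l\\c\ne0}}e^{-2\pi v(\eta|\alpha|^2+|\beta|^2)}\Big)^2dv.
$$
Here $I_0$ is formed in the same way from the terms \eqref{eq:upper} with $ad=l$ and $a\neq d$.

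Let $\eta_1=\min\{\eta,1\}$ and $Q(\gamma)=\eta_1|\alpha|^2+|\beta|^2$. For $c\ne0$ we have $|\alpha|+|\beta|\ge y$, so $Q(\gamma)\gg\eta_1$. A pair with $\lambda/2<Q(\gamma)+Q(\gamma')\le\lambda$ contributes $O(e^{-\lambda}/\lambda)$ to $I_z$. By Lemma \ref{lem:pairs} there are $O((\lambda/\eta_1)^{1+\epsilon}(1+\lambda)^2)$ such pairs. Summing over dyadic $\lambda\gg\eta_1$, we get $I_z\ll\eta_1^{-1-\epsilon}$. Thus $\eta I_z\ll(1+\eta)\delta^{-\epsilon}$, and likewise for $z'$.

In $I_0$, the values of $l$ and $n=a-d$ determine $m=a+d$ up to sign. By Cauchy--Schwarz,
$$
\eta I_0\ll\eta\,\frac{|\zeta|}{\im\zeta}\int_{1/2}^\infty\sum_{n\ne0}\sum_{m\in\BZ}e^{-\pi v(\eta m^2+n^2/2)}dv\ll\eta\,\frac{|\zeta|}{\im\zeta}\big(1+\eta^{-\frac12}\big)\ll\Big(\frac\eta\delta\Big)^{\frac12}.
$$
It remains to note that $\int_0^\pi\eta\,d\varphi=\pi$ and $\int_0^\pi(\eta/\delta)^{\frac12}d\varphi\ll\log(2/\delta)$.
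\end{proof}

Next we construct a Poincar\'e series which detects fourth powers. Fix a smooth function $\psi\ge0$ which is supported in $[\frac12,8]$ and equal to $1$ on $[1,4]$. Put
$$
C=R^4\delta\ge R^{\frac32},\qquad Z=R^\epsilon,
$$
and define
$$
\Phi_0(\mathbf n(t)\mathbf a(v)\bar{\mathbf n}(s))=\psi(Cv)\psi(Zs)\sum_r\psi\Big(\frac rR\Big)e(r^4t),\qquad\Phi(g)=\sum_{\sigma\in\Gamma_\infty\backslash\Gamma}\Phi_0(\sigma g).
$$
Extended by zero, $\Phi_0$ is smooth and compactly supported on $\Gamma_\infty\backslash G$.

\begin{lem}\label{lem:poincare}
We have $\|\Phi\|^2\ll C^3R^{-2+\epsilon}$.
\end{lem}
\begin{proof}
Unfolding gives $\|\Phi\|^2=\sum_\sigma\int_{\Gamma_\infty\backslash G}\Phi_0(\sigma g)\overline{\Phi_0(g)}\,dg$. The identity coset contributes $O(CR)$. For $\sigma=\smat abcd$ with $c\ge1$ put $j=ct+d$. Then
$$
\sigma\,\mathbf n(t)\mathbf a(v)\bar{\mathbf n}(s)=\mathbf n\Big(\frac ac-\frac1{cj}\Big)\,\mathbf a\Big(\frac v{j^2}\Big)\,\bar{\mathbf n}\Big(s+\frac{cv}j\Big).
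$$
As $t$ runs over $[0,1)$ and $d$ over a class modulo $c$, the variable $j$ runs over $\BR$. So the cosets with a given $c$ contribute
\begin{equation}\label{eq:cterm}
\frac Cc\sum_{r,r'}\psi\Big(\frac rR\Big)\psi\Big(\frac{r'}R\Big)S(r^4,r'^4;c)\int_\BR\Psi_c(j)\,e_c\Big(-\frac{r^4}j-r'^4j\Big)dj,
\end{equation}
where
$$
\Psi_c(j)=\frac1C\iint\psi(Cv)\,\psi\Big(\frac{Cv}{j^2}\Big)\psi(Zs)\,\psi\Big(Zs+\frac{Zcv}j\Big)\frac{dv\,ds}{v^2}.
$$
This function vanishes unless $\frac14\le|j|\le4$ and $c\le64C/Z$. In particular $c\le C$ and $Zcv\ll1$, so each derivative of $\Psi_c$ is $O(1)$.

In the range $\pm j>0$ we substitute $\tau=(r'/R)^2|j|^{\frac12}-(r/R)^2|j|^{-\frac12}$, whose derivative in $|j|$ is $\asymp1$. Then $r^4/j+r'^4j=\pm(2r^2r'^2+R^4\tau^2)$. The integral over this range, multiplied by the two factors $\psi$, becomes
$$
e_c(\mp2r^2r'^2)\int\Psi_c^\pm\Big(\tau,\frac rR,\frac{r'}R\Big)e_c(\mp R^4\tau^2)\,d\tau=e_c(\mp2r^2r'^2)\,\frac{c^{\frac12}}{R^2}\,\Omega_c^\pm\Big(\frac rR,\frac{r'}R\Big),
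$$
say. Here $\Psi_c^\pm$ is supported in a fixed compact set and has bounded derivatives. Apply the second derivative test to the $\tau$-integral and to its derivatives in the other two variables. This shows that each derivative of $\Omega_c^\pm$ is $O(1)$. The support of $\Omega_c^\pm$ lies in $[\frac12,8]^2$.

The remaining oscillation is periodic modulo $c$, so it can be joined to the Kloosterman sum. This step is familiar from moments of symmetric power $L$-functions, see for instance \cite{KY23,HS26}. Poisson summation in $r$ and $r'$ modulo $c$ bounds \eqref{eq:cterm} by
$$
\ll Cc^{-\frac52}\sum_\pm\sum_{m,m'\in\BZ}|\CK_{\pm1}(m,m';c)|\Big(1+\frac{(|m|+|m'|)R}c\Big)^{-3}.
$$
We insert Lemma \ref{lem:charsum}. The term $m=m'=0$ gives $O(C^{1+\epsilon}/c_1)$. For the other terms we use that $\sum_{(m,m')\ne(0,0)}(1+(|m|+|m'|)/Y)^{-3}\ll Y^2$ for every $Y>0$. Sorting them by $d=(m,m',c)$, they give
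$$
\ll\frac{C^{1+\epsilon}}{\rad c}\sum_{d\mid c}d\Big(\frac c{dR}\Big)^2\ll\frac{C^{3+\epsilon}}{R^2\rad c}.
$$
Since $c/c_1$ is squarefull, $\sum_{c\le C}1/c_1\ll C^{\frac12}$. By Rankin's trick, $\sum_{c\le C}1/\rad c\ll C^\epsilon$. Altogether
$$
\|\Phi\|^2\ll C^{1+\epsilon}\big(R+C^{\frac12}+C^2R^{-2}\big),
$$
and the last term dominates because $C\ge R^{\frac32}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fourth}]
By unfolding,
$$
\langle\Theta,\Phi\rangle=\sum_r\psi\Big(\frac rR\Big)\iint\psi(Cv)\psi(Zs)\,\Theta_{r^4}(\mathbf a(v)\bar{\mathbf n}(s))\,\frac{dv\,ds}{v^2}.
$$
On the support we have $s\asymp Z^{-1}$ and $vl\asymp\delta^{-1}$, where $l=r^4$. Consider a matrix of determinant $l$ with $c\neq0$, and write $u=u(\gamma z,z)$. Through $\theta_z$ it contributes to $\Theta_l(\mathbf a(v)\bar{\mathbf n}(s))$ the term
$$
\frac v{(1+is\delta)(1-is)}\exp\Big(-2\pi vl\Big(\frac{\delta(1+u)}{1+is\delta}+\frac u{1-is}\Big)\Big).
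$$
Put $\delta'=\delta Z^{\frac12}\le1$. If $u\le\delta'$, the argument of this term is $O(Z^{-\frac12})$, so its real part is positive. If $u\le\delta$, the real part is $\gg v$. Every term has absolute value at most $ve^{-\pi vlu}$. So by the first bound of Lemma \ref{lem:squares}, the terms with $u>\delta'$ add up to $O(v)$. The same estimates hold for $z'$. Moreover $|\zeta|\asymp\im\zeta$ here, so by \eqref{eq:upper} the matrices with $c=0$ contribute $O(vR^\epsilon)$. Therefore
$$
M(z,l,\delta)\le A_1v^{-1}\re\Theta_l(\mathbf a(v)\bar{\mathbf n}(s))+O\big(M(z',l,\delta')+R^\epsilon\big)
$$
with an absolute constant $A_1>0$. We integrate against $\psi(Cv)\psi(Zs)v^{-1}dv\,ds$, which has mass $\asymp Z^{-1}$, and sum over $r$ with the weight $\psi(r/R)$. This gives
$$
\sum_{R\le r\le4R}M(z,r^4,\delta)\ll Z\,\|\Theta\|\,\|\Phi\|+\sum_{r\le8R}M(z',r^4,\delta')+R^{1+\epsilon}.
$$
By Lemmata \ref{lem:theta} and \ref{lem:poincare}, the first term is $\ll\delta^{-\frac12}C^{\frac32}R^{-1+\epsilon}=R^{5+\epsilon}\delta$. By Lemma \ref{lem:horo}, the average of the second over $x'\in[0,1]$ is $\ll R^\epsilon(R^5\delta+R^3\delta^{\frac12}+yR^3\delta^{\frac34})$. Since $\delta\ge R^{-\frac52}$, all terms are $\ll R^{5+\epsilon}\delta(1+y\delta^{\frac12})$.
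\end{proof}

\subsection{Exceptional forms}

The next lemma follows Linnik's treatment of the least quadratic non-residue, which Duke--Kowalski \cite{DK00} carried over to automorphic forms. Smooth sieve weights, used as in \cite[Appendix D]{GT10}, keep the number of exceptions bounded.

\begin{lem}\label{lem:exceptional}
Let $0<a<b\le1$. All but $O_{a,b}(1)$ normalised Hecke eigenforms $F$ on $\SL_2(\BZ)$ of weight at most $2K$ satisfy
$$
\sum_{K^a<p\le K^b}\frac{\lambda_F(p)^2}p\ge\frac12\sum_{K^a<p\le K^b}\frac1p.
$$
\end{lem}
\begin{proof}
Implied constants may depend on $a$ and $b$, and we may assume that $K$ is large. Let $\CE$ be the set of exceptions. Put $A_F(n)=\mu(n)^2\lambda_F(n^2)$, so that $A_F(p)=\lambda_F(p)^2-1\in[-1,3]$. For $F\in\CE$ we have $|\sum_pA_F(p)/p|\gg1$, with $p$ in the given range. Let $J$ be a large even integer depending on $a$, and let $\CN$ be the set of products of $J$ distinct such primes. In the $J$-th power of the sum, repeated primes contribute $O(K^{-a})$. So $\sum_{n\in\CN}A_F(n)/n$ is positive and $\gg1$.

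Choose a smooth real function $g$ supported in $[-a,a]$ with $g(0)=1$. Put $N_1=K^{aJ}$, $N_2=2K^{bJ}$ and
$$
W(n)=\big(e^{-n/N_2}-e^{-n/N_1}\big)\Big(\sum_{d\mid n}\mu(d)\,g\Big(\frac{\log d}{\log K}\Big)\Big)^2.
$$
Then $W\ge0$, and $W\gg1$ on $\CN$. Also $\sum_{n\in\CN}1/n\ll1$. Summing over $F\in\CE$ and applying Cauchy--Schwarz, we get
\begin{equation}\label{eq:dual}
|\CE|^2\ll\sum_{F,F'\in\CE}\ \sum_{n\ge1}\frac{W(n)A_F(n)A_{F'}(n)}n.
\end{equation}

Let $F=F'$, and put $\varsigma=1/\log K$. The first factor of $W(n)$ is $O(n^{-\varsigma})$. Writing $g(x)=\int\widetilde g(t)e^{-itx}dt$, we bound the inner sum by
$$
\ll\iint|\widetilde g(t)\widetilde g(t')|\prod_p\Big(1+\frac{9\,|1-p^{-it\varsigma}|\,|1-p^{-it'\varsigma}|}{p^{1+\varsigma}}\Big)dt\,dt'.
$$
The product is at most $\exp(18\sum_pp^{-1-\varsigma}\min\{2,|t|\varsigma\log p\})\ll(1+|t|)^{36}$ by Mertens' estimates. So the inner sum is $O(1)$.

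Let $F\ne F'$. Then $\sym^2F$ and $\sym^2F'$ are self-dual and cuspidal \cite{GJ78}. They are not isomorphic, since otherwise $F'$ would be a twist of $F$ by \cite[Theorem 4.1.2]{Ram00}, which is impossible at level one. Hence $L(\sym^2F\times\sym^2F',s)$ is entire. By convexity it is $O((K|s|)^{B})$ for $\re s\ge\frac34$, with an absolute constant $B$; see \cite[Chapter 5]{IK04}. For squarefree $d$, comparing Euler products shows that $\sum_{n\equiv0\,(d)}A_F(n)A_{F'}(n)n^{-s}$ equals this $L$-function times a function which is holomorphic and uniformly bounded for $\re s\ge\frac34$. Expand the square in $W(n)$, which gives at most $K^2$ terms, and write
$$
e^{-n/N_2}-e^{-n/N_1}=\frac1{2\pi i}\int_{(1)}\Gamma(s)(N_2^s-N_1^s)n^{-s}ds.
$$
There is no pole at $s=0$. Moving the contour to $\re s=-\frac14$ bounds the inner sum in \eqref{eq:dual} by $O(K^{B+2}N_1^{-\frac14})$, and this is $O(K^{-1})$ once $J$ is large enough.

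Thus $|\CE|^2\ll|\CE|+|\CE|^2/K$, and so $|\CE|\ll1$.
\end{proof}

Fix a small $\epsilon>0$ and consider the weights $K^{1-\epsilon}<k\le K$. Apply the lemma with $a=\frac13-\epsilon$ and $b=\frac13$, and recall that $|\lambda_F(p)|\le2$. For all but $O_\epsilon(1)$ of the eigenforms we find some $\Lambda\in[K^{\frac13-\epsilon},K^{\frac13}]$ with $\sum_{\Lambda<p\le2\Lambda}|\lambda_F(p)|\gg\Lambda/\log K$. Then \eqref{eq:amp1} gives
$$
y^k|f(z)|^2\ll k^{\frac23+O(\epsilon)}\big(1+yk^{-\frac12}\big).
$$
We partition the weights into consecutive ranges of this shape. Only $O_\epsilon(\log\log K)$ of them meet $[\frac52,K]$. This proves the part of Theorem \ref{thm:3} which concerns Theorem \ref{thm:2}.

\subsection{Lower bounds and conclusion}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:3}]
If $\widehat f(m)\ne0$, then $|\varepsilon_\xi(m)|=1$ for $\xi=W_4$ or $\xi=V_4$. As in \cite[\S3.3]{Ste17}, we extract the $m$-th coefficient by integrating over $x$. Lemma \ref{lem:cusps} then gives
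$$
\|f\|_\infty\ge\sqrt2\,|\widehat f(m)|\,(y/4)^{\frac k2}e^{-2\pi my/4}
$$
for all $y>0$. Hence $\|f\|_\infty\ge\sqrt2\,P(f)$.

For the upper bound we use \eqref{eq:reduce}. If $y\le4k^{\frac12+\epsilon}$, the pointwise bound gives $O(k^{\frac25+2\epsilon})$, and $O(k^{\frac13+2\epsilon})$ for non-exceptional $f$. If $y\ge4k^{\frac12+\epsilon}$, then Lemma \ref{lem:cusps} and Proposition \ref{prop:fourier} give $\sqrt2\,P(f)+O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
The central values are non-negative by Proposition \ref{prop:KZ}. So Proposition \ref{prop:cubic} gives the Weyl bound $L(F,\chi_D,\frac12)\ll(k|D|)^{\frac13+\epsilon}$, and hence $P_m(f)\ll k^{\frac5{12}+\epsilon}m^{-\frac13+\epsilon}$. Part (a) follows from Theorem \ref{thm:2} if $y\le4k^{\frac12+\epsilon}$. Otherwise it follows from Lemma \ref{lem:cusps} and Proposition \ref{prop:fourier}, where the only remaining term has $m\asymp k/y$.

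For (b), the estimate \eqref{eq:peak} and Proposition \ref{prop:cubic} give
$$
\sum_fP(f)^6\ll k^{\frac32+\epsilon}\sum_D|D|^{-3}(k|D|)^{1+\epsilon}\ll k^{\frac52+\epsilon},
$$
and therefore $\sum_fP(f)^{12}\ll k^{5+\epsilon}$. The error terms of the $O(k)$ non-exceptional forms contribute $O(k^{1+4+\epsilon})$ to the twelfth moment. Those of the exceptional forms contribute $O(k^{\frac{24}5+\epsilon})$. For the second claim apply Theorem \ref{thm:3} with $\frac13+\epsilon<\sigma$. For large $k$, a non-exceptional $f$ with $\|f\|_\infty\ge k^\sigma$ has $P(f)\gg k^\sigma$, and the sixth moment above counts these forms.

In (c), the forward implication follows from the lower bound of Theorem \ref{thm:1}. Conversely, a suitable weighted geometric mean of the assumed bound and the Weyl bound gives $L(F,\chi_D,\frac12)\ll k^{\frac13-\eta''}|D|$ for some $\eta''>0$. Since $\frac25<\frac5{12}$, the upper bound of Theorem \ref{thm:1} completes the proof.
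\end{proof}

\end{document}
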